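\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hs}{\mathbb H^{\mathrm{sm}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Hitchin systems on stacky curves:\\ a short proof of SYZ duality}}
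\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that the moduli spaces of $\SL_r$- and $\PGL_r$-Higgs bundles on a hyperbolic stacky curve are Strominger--Yau--Zaslow mirror partners. An eigenvalue of the Higgs field at the base point trivializes the gerbe on the $\PGL_r$ Hitchin fiber, and both halves of the duality follow from one formula. The duality theorem of Hausel and Thaddeus is not assumed. It is the case with no stacky points.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Strominger--Yau--Zaslow}\label{sub:syz}
Strominger, Yau and Zaslow \cite{SYZ} proposed that mirror Calabi--Yau manifolds are fibered over a common base by dual special Lagrangian tori. Hitchin \cite{Hi2} incorporated B-fields, that is, flat unitary gerbes. If such a gerbe $\mc B$ is trivial on a torus $T$, the equivalence classes of its trivializations form a torsor $\Triv(T,\mc B)$ under $H^1(T,U(1))$. This torsor replaces the dual torus.

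We use the definition in \cite[\S1.1]{Hu}. Let $(M,\mc B)$ and $(\wh M,\wh{\mc B})$ be Calabi--Yau orbifolds of the same dimension with B-fields. They are \textbf{SYZ mirror partners} if they map smoothly onto one orbifold of half their real dimension in such a way that the fibers $T,\wh T$ over each common regular value are special Lagrangian tori, with smooth identifications
\begin{equation}\label{eq:syz}
T\simeq\Triv(\wh T,\wh{\mc B}),\qquad \wh T\simeq\Triv(T,\mc B).
\end{equation}

Hausel and Thaddeus \cite{HT} proved this for the $\SL_r$ and $\PGL_r$ Hitchin systems of a curve. For suitable powers of the gerbes, their identifications vary smoothly over the locus of smooth spectral curves. Donagi and Pantev \cite{DP} treated other groups, and Biswas and Dey \cite{BD} treated parabolic Higgs bundles with full flags. Huang \cite{Hu} proved the duality on hyperbolic stacky curves, where partial flags and low genus occur. Versions of it also appear in work on topological mirror symmetry \cite{GO,GWZ,SWW,Sh,Ma}.

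\subsection{Moduli spaces of Higgs bundles, Hitchin morphisms and gerbes}\label{sub:setup}
Let $\mc X$ be a smooth connected proper stacky curve over $\C$ with trivial generic stabilizer. Let $\pi:\mc X\to X$ be its coarse space, of genus $g$, and let $p_1,\dots,p_m$ be its stacky points, of orders $r_1,\dots,r_m$. We assume that $\mc X$ is hyperbolic: $K=K_{\mc X}$ has positive degree. Fix $r\geq2$.

The K-class of a vector bundle on $\mc X$ records its rank, its degree and its isotropy representations at the $p_k$. As in \cite{Hu}, we fix a K-class $\xi$ of rank $r$ with the same isotropy representations as
\begin{equation}\label{eq:E0}
E_0=N\otimes(\mc O\oplus K^{-1}\oplus\dots\oplus K^{1-r})
\end{equation}
for some line bundle $N$ on $\mc X$. We also fix a line bundle $L$ of class $\det\xi$. Stability is defined by any rational parabolic weights.

Let $M^{ss}$ be the moduli space of semistable Higgs bundles $(E,\phi:E\to E\otimes K)$ of class $\xi$ with $\det E\simeq L$ and $\tr\phi=0$, and let $M^s$ be its stable locus. The characteristic polynomial of $\phi$ defines the Hitchin morphism
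\[
h:M^{ss}\longrightarrow\HH=\textstyle\bigoplus_{j=2}^rH^0(\mc X,K^j).
\]
The group $\Gamma=\Pic^0(X)[r]$ acts by tensor product and preserves $h$. For a non-empty Zariski open set $\mc U\subseteq\HH$ with $h^{-1}(\mc U)\subseteq M^s$, put
\[
M_{\SL_r}=h^{-1}(\mc U),\qquad M_{\PGL_r}=[M_{\SL_r}/\Gamma].
\]

Fix a point $c\in\mc X$. The spaces $\PP(E_c)$ form a projective bundle $\Psi$ on $M^s$. The equalities $\PP((E\otimes\pi^*A)_c)=\PP(E_c)$, for $A\in\Gamma$, descend it to a projective bundle $\wh\Psi$ on $[M^s/\Gamma]$. The local liftings of $\Psi$ and $\wh\Psi$ to $\SL_r$-bundles form $\mu_r$-gerbes. The B-fields $\mc B$ and $\wh{\mc B}$ are the $U(1)$-gerbes that they induce. Since $\mc X$ is connected, their isomorphism classes do not depend on $c$. We take $c$ non-stacky.

\subsection{Main results}
Put
\[
d_j=j(2g-2)+\sum_{k=1}^m\Big(j-\Big\lceil\frac j{r_k}\Big\rceil\Big).
\]

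\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{itemize}
\item[$(1)$] $r\equiv0$ or $-1\pmod{r_k}$ for every $k$, and $d_r\geq2g$;
\item[$(2)$] $r\equiv0$, $1$ or $-1\pmod{r_k}$ for every $k$, and $d_r,d_{r-1}\geq2g$.
\end{itemize}
Then open sets $\mc U$ as above exist. For each of them, $(M_{\SL_r},\mc B)$ and $(M_{\PGL_r},\wh{\mc B})$ are SYZ mirror partners after a hyperk\"ahler rotation.
\end{theorem}

Taking $\mc U=\HH$ gives the following.

\begin{corollary}
If moreover $M^{ss}=M^s$, then $(M^s,\mc B)$ and $([M^s/\Gamma],\wh{\mc B})$ are SYZ mirror partners.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} contains all seven cases of \cite[Theorem 1.1]{Hu}. The ceiling conditions in parts (1) and (2) there imply our congruences (1) and (2). In part (2) there, some $r_k\geq3$ divides $r-1$, so $r\geq4$. The inequalities are checked as follows.
\begin{itemize}
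\item If $g\geq2$, then $d_j\geq4g-4\geq2g$ for all $j\geq2$.
\item If $g=1$, the hypothesis there is $d_r\geq2$ in part (1) and $d_{r-1}\geq2$ in part (2). In this genus $d_r\geq d_{r-1}$.
\item If $g=0$, both cases of part (1) include $d_r\geq0$. Part (2) includes $d_{r-1}\geq0$ and $H^0(\mc X,K^r)\neq0$. The latter says $d_r\geq0$, because $d_r=\deg\pi_*K^r$ (Subsection \ref{sub:curves}).
\end{itemize}
\end{remark}

We also obtain the finer statement in the style of \cite{HT}, with isomorphisms of torsors that vary smoothly over the base (Proposition \ref{prop:dual} and Remark \ref{rem:family}).

The proof in \cite{Hu} develops norm maps on Deligne--Mumford stacks, passes to coarse spectral curves, and then quotes \cite[Propositions 3.2 and 3.6]{HT} for the two identifications \eqref{eq:syz}. The harder of these concerns the gerbe on the $\PGL_r$ fiber. In \cite{HT,BD,Ma} it is handled by constructing actions of an extension of $\Gamma$ by $\C^*$ on universal bundles. The approach of \cite{DP,Sh} uses duality of commutative group stacks.

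We need neither tool. Let $f:C\to X$ be the coarse spectral curve, and choose $y\in C$ \emph{above $c$}. For a line bundle $W$ on $C$, the vector space
\[
(f_*W)_c\otimes W_y^{-1}
\]
does not change when $W$ is tensored with a line bundle from $X$. These spaces therefore form a vector bundle on the $\PGL_r$ fiber itself, and this bundle gives a trivialization $t_y$ of $\wh{\mc B}$. The first identification in \eqref{eq:syz} comes from $\mc O(y)\mapsto t_y$. The second is its quotient by $\Gamma$.

Normalizing a universal line bundle at a point of $C$, and comparing normalizations by the Abel--Jacobi map, is the method of \cite[Proposition 3.2]{HT} for the $\SL_r$ fiber. Our observation is that the points above $c$ make this method work on the $\PGL_r$ fiber, so that one argument suffices.

The preparation is also shorter than in \cite{Hu}. One pushforward formula, used as in Beauville--Narasimhan--Ramanan \cite[\S3]{BNR}, replaces the uniformization and irreducibility arguments and gives the dimension count. The determinant alone fixes the isotropy of the spectral line bundle, so only norms of ordinary curves occur. Beyond textbook material, we quote only the foundational facts in Theorem \ref{thm:quoted}, on which the statement in \cite{Hu} also rests.

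\section*{Notations and conventions}
\begin{itemize}
\item $E_x$ is the fiber of a vector bundle $E$ at $x$, and $\PP(E)$ is the bundle of lines in $E$.
\item $J_C=\Pic^0(C)$ for a smooth connected projective curve $C$.
\item A complex torus need not have a chosen origin.
\item For a complex torus or a smooth projective curve $T$, we put $T^\vee=H^1(T,U(1))$. It is identified with $\Pic^0(T)$ by sending a flat unitary line bundle to its underlying holomorphic bundle. This identification is smooth in families. Since $T^\vee=\mathrm{Hom}(H_1(T,\Z),U(1))$, dualizing preserves short exact sequences of complex tori.
\end{itemize}

\section{Preliminaries}

\subsection{Stacky curves}\label{sub:curves}
On a smooth stacky curve, pullback identifies the line bundles on the coarse space with the line bundles whose isotropy characters are trivial. Every collection of characters at the $p_k$ is realized by a line bundle $\mc O_{\mc X}(\sum_k\frac{i_k}{r_k}p_k)$.

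Near $p_k$, choose a chart with coordinate $z$ on which $\zeta\in\mu_{r_k}$ acts by $z\mapsto\zeta z$. Then $x=z^{r_k}$ is a coordinate on $X$. The invariant $j$-differentials are generated over $\mc O_X$ by
\begin{equation}\label{eq:gen}
z^{r_k\lceil j/r_k\rceil-j}\,dz^j=\mathrm{const}\cdot x^{\lceil j/r_k\rceil-j}\,dx^j .
\end{equation}
In particular $\deg\pi_*K^j=d_j$.

Writing a covector as $w\,dz$ gives a chart on $\Tot(K)$ with action $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$. So the only stacky points of $\Tot(K)$ are the origins $o_k$ of these charts, and $o_k$ has stabilizer $\mu_{r_k}$.

\subsection{Moduli spaces of Higgs bundles}
Higgs bundles on $\mc X$ are equivalent to strongly parabolic Higgs bundles on $X$ \cite{BMW}. Under this equivalence we have the following known facts.

\begin{theorem}\label{thm:quoted}
\begin{itemize}
\item[$(1)$] \textup{(Yokogawa \cite{Yo})} $M^{ss}$ is quasi-projective and $h$ is proper.
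\item[$(2)$] \textup{(Konno \cite{Ko}, after Hitchin \cite{Hi1})} $M^s$ is smooth of pure dimension. It has a $\Gamma$-invariant hyperk\"ahler structure $(I_1,I_2,I_3)$, with K\"ahler forms $\omega_1,\omega_2,\omega_3$, in which $I_1$ is the given complex structure. The holomorphic symplectic form $\Omega=\omega_2+i\omega_3$ is multiplied by $\lambda$ under $\phi\mapsto\lambda\phi$.
\end{itemize}
\end{theorem}

The invariance and the homogeneity in (2) can be read off the construction. The group $\Gamma$ acts by tensoring with flat unitary line bundles, and $\Omega$ is induced by the bilinear trace pairing between variations of the holomorphic structure and variations of $\phi$.

\subsection{Lifting gerbes on complex tori}
Let $\Phi$ be a holomorphic $\PP^{r-1}$-bundle on a complex torus $T$, and let $\mc G$ be the $U(1)$-gerbe induced by its gerbe of $\SL_r$-liftings. A \textbf{lift} of $\Phi$ is a vector bundle $F$ with an isomorphism $\PP(F)\simeq\Phi$. Two lifts differ by a unique line bundle. The next lemma is implicit in \cite[\S3]{HT}.

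\begin{lemma}\label{lem:t}
If $\Phi$ has a lift $F$ with $c_1(F)=0$, then it has an $\SL_r$-lifting. Each such $F$ determines an element $t(F)\in\Triv(T,\mc G)$, and $t(F\otimes R)=R\cdot t(F)$ for all $R\in T^\vee$.
\end{lemma}

\begin{proof}
The group $T^\vee$ is divisible, so $\det F\simeq Q^r$ for some $Q\in T^\vee$. Then $G=F\otimes Q^{-1}$ is an $\SL_r$-lifting, and it gives a trivialization $[G]$ of $\mc G$. Put $t(F)=Q\cdot[G]$.

A change of the isomorphism $\det F\simeq Q^r$ is absorbed by a scalar automorphism of $G$. Replacing $Q$ by $Q\otimes A$, with $A\in H^1(T,\mu_r)$, replaces $[G]$ by $A^{-1}\cdot[G]$. So $t(F)$ is well defined. For $F\otimes R$, use the root $Q\otimes R$.
\end{proof}

\section{Spectral curves}
Let $\tau$ be the tautological section on $\Tot(K)$. The spectral curve of $a=(a_2,\dots,a_r)\in\HH$ is the zero locus $\mc X_a\subset\Tot(K)$ of
\[
s_a=\tau^r+a_2\tau^{r-2}+\dots+a_r .
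\]
We set $a_1=0$. The projection $\rho:\mc X_a\to\mc X$ is finite and flat, and
\begin{equation}\label{eq:push}
\rho_*\mc O_{\mc X_a}=\mc O\oplus K^{-1}\oplus\dots\oplus K^{1-r}.
\end{equation}
Let $\pi_a:\mc X_a\to C_a$ be the coarse space and $f:C_a\to X$ the induced map. Let $\Hs\subseteq\HH$ be the Zariski open set where $\mc X_a$ is smooth. From now on we assume (1) or (2) of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:smooth}
The set $\Hs$ is non-empty, and the curves $C_a$ form a smooth projective family $\mc C\to\Hs$. If $a\in\Hs$ and $o_k\in\mc X_a$, then $r$ is prime to $r_k$.
\end{lemma}

\begin{proof}
Since $d_r\geq2g$, the line bundle $\pi_*K^r$ is globally generated. Hence the linear system spanned by the $s_a$, which contains $\tau^r$ and every $a_r$, has no base point on the smooth surface $\Tot(K)\setminus\{o_1,\dots,o_m\}$. By Bertini's theorem, a general $\mc X_a$ is smooth there.

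At $o_k$ we have
\[
s_a=a_r(0)+a_r'(0)\,z+a_{r-1}(0)\,w+\text{higher terms}.
\]
Let $a$ be general and apply \eqref{eq:gen}. If $r\equiv0\pmod{r_k}$, then $a_r(0)\neq0$. If $r\equiv-1$, then $a_r'(0)\neq0$. Otherwise we are in case (2) with $r\equiv1$. Then $r-1\geq2$ and $\pi_*K^{r-1}$ is globally generated, so $a_{r-1}(0)\neq0$. Thus a general $\mc X_a$ is smooth.

If a smooth $\mc X_a$ passes through $o_k$, then $z$ or $w$ is a fiber coordinate on the family of spectral curves near that point. Its $r_k$-th power is a fiber coordinate on $\mc C$. So $\mc C\to\Hs$ is smooth. It is projective because $\mc C$ is finite over $X\times\Hs$.

Finally, if $r_k$ divides $r$, the function $s_a(z,w)$ is $\mu_{r_k}$-invariant and so has no linear term. A smooth $\mc X_a$ then misses $o_k$. For all other $k$ we have $r\equiv\pm1\pmod{r_k}$.
\end{proof}

\begin{lemma}\label{lem:coh}
For $a\in\Hs$, the curve $C_a$ is connected of genus $g+\dim\HH$, and $f^*:J_X\to J_{C_a}$ is injective.
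\end{lemma}

\begin{proof}
For $A\in J_X$, formula \eqref{eq:push} gives
\[
H^i(C_a,f^*A)=\textstyle\bigoplus_{j=0}^{r-1}H^i(\mc X,\pi^*A\otimes K^{-j}).
\]
Since $\deg K>0$, we get $H^0(C_a,f^*A)=H^0(X,A)$. For $A=\mc O$ this proves connectedness. For $A\not\simeq\mc O$ it shows that $f^*A$ is non-trivial. By Serre duality, $h^1(C_a,\mc O)=g+\sum_{j=2}^rh^0(\mc X,K^j)$.
\end{proof}

\section{Norm maps}\label{sec:norm}
Fix $a\in\Hs$ and write $C=C_a$. The norm $\Nm:\Pic(C)\to\Pic(X)$ sends $\mc O(D)$ to $\mc O(f_*D)$. It is surjective, and $\Nm f^*A=A^r$.

The line bundles $L$ and $\det E_0$ have the same isotropy characters, so $L=\det E_0\otimes\pi^*\Lambda$ for a line bundle $\Lambda$ on $X$. Put $d=\deg\Lambda$ and, for $e\in\Z$,
\[
P=\Nm^{-1}(\Lambda),\qquad \wh P=P/\Gamma,\qquad P^e=\Nm^{-1}(\mc O(ec)).
\]
We add a subscript $a$ when needed. By Lemma \ref{lem:coh}, we may regard $J_X$ as a subgroup of $J_C$, and then $J_X\cap P^0=\Gamma$. Every $J_X$-orbit in $\Pic^d(C)$ meets $P$ in exactly one $\Gamma$-orbit. Hence there is a quotient map
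\[
q:\Pic^d(C)\longrightarrow\Pic^d(C)/J_X=\wh P,
\]
and $\wh P$ is a complex torus.

We recall the autoduality of the Jacobian. Let $\mc W$ be a Poincar\'e bundle on $\Pic^d(C)\times C$, and let $\mc W_y$ be its restriction to $\Pic^d(C)\times\{y\}$. All the $\mc W_y$ have the same first Chern class. So a divisor $D=\sum n_yy$ of degree zero defines
\[
\mc W_D=\textstyle\bigotimes_y\mc W_y^{n_y}\in\Pic^d(C)^\vee,
\]
independently of the choice of $\mc W$. Let $u:C\to\Pic^d(C)$, $y\mapsto W_0(y)$, be an Abel--Jacobi map. It is classified by the diagonal of $C\times C$, twisted by $W_0$, so $u^*\mc W_D=\mc O(D)$. Since $u$ is an isomorphism on $H_1$, the map $u^*:\Pic^d(C)^\vee\to J_C$ is an isomorphism. We obtain an isomorphism
\begin{equation}\label{eq:delta}
\delta:J_C\xrightarrow{\ \sim\ }\Pic^d(C)^\vee,\qquad\mc O(D)\longmapsto\mc W_{-D}.
\end{equation}
It varies holomorphically with $a$, because $u^*$ does.

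The next lemma is the classical duality for Prym varieties (compare \cite[Lemma 2.3]{HT}).

\begin{lemma}\label{lem:prym}
There is a unique isomorphism $\wh\delta:P^0\to\wh P^\vee$ with $q^*\circ\wh\delta=\delta|_{P^0}$. In particular $P^0$ is connected and $P$ is a complex torus. The pullback $\wh P^\vee\to P^\vee$ is surjective, with kernel $\wh\delta(\Gamma)$.
\end{lemma}

\begin{proof}
Dualize $J_X\to\Pic^d(C)\to\wh P$. This shows that $q^*$ is injective, and that its image consists of the $\mc W_D$ that are trivial on a $J_X$-orbit. The restriction of $\mc W_D$ to an orbit is the analogous line bundle on $J_X$ for the divisor $f_*D$. By \eqref{eq:delta} for $X$, it is trivial exactly when $\mc O(D)\in P^0$. This gives $\wh\delta$.

The map $P\to\wh P$ is an isogeny, so its dual is surjective. Now dualize $P\to\Pic^d(C)\to\Pic^d(X)$. This shows that $\delta(A)$ is trivial on $P$ exactly when it lies in $\Nm^*(\Pic^d(X)^\vee)$. Since $\Nm\circ u$ is $f$ followed by an Abel--Jacobi map of $X$, this means $A\in J_X$. For $A\in P^0$, it means $A\in\Gamma$.
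\end{proof}

\section{SYZ duality}

\subsection{BNR correspondence}
For $a\in\Hs$ and $W\in\Pic(C_a)$, let $E_W=N\otimes\rho_*\pi_a^*W$, with Higgs field given by multiplication by $\tau$.

\begin{proposition}\label{prop:bnr}
We have $h^{-1}(\Hs)\subseteq M^s$. The map $W\mapsto E_W$ is a $\Gamma$-equivariant isomorphism from the smooth family $\{P_a\}_{a\in\Hs}$ onto $h^{-1}(\Hs)$. In particular $\dim P_a=\dim\HH=\frac12\dim M^s$.
\end{proposition}

\begin{proof}
Fix $a\in\Hs$. We first recall the argument of \cite{BNR}. By Cayley--Hamilton, a Higgs bundle with characteristic polynomial $s_a$ is a $\rho_*\mc O_{\mc X_a}$-module. As a sheaf on the smooth connected curve $\mc X_a$ it is torsion free of rank one, hence a line bundle. Conversely, the pushforward of a line bundle has characteristic polynomial $s_a$. So $\mc F\mapsto N\otimes\rho_*\mc F$ is a bijection from $\Pic(\mc X_a)$ to the isomorphism classes of such Higgs bundles. A non-zero invariant subsheaf comes from a non-zero subsheaf of $\mc F$ and has full rank. All these Higgs bundles are therefore stable.

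Write $W=\mc O(D)$ with $D$ disjoint from the fibers over the $p_k$. Then $E_W$ agrees near each $p_k$ with the bundle $E_0$ of \eqref{eq:E0}. Adding a point $y$ to $D$ enlarges $E_W$ by length one at $f(y)$. Hence
\begin{equation}\label{eq:det}
\det E_W=\det E_0\otimes\pi^*\Nm W .
\end{equation}
Thus $\det E_W\simeq L$ exactly when $W\in P_a$, and in that case $E_W$ has class $\xi$.

Now suppose that $N\otimes\rho_*\mc F$ has determinant $L$. Choose a line bundle $N'$ on $\mc X$ such that $\rho^*N'$ and $\mc F$ have the same character at each $o_k\in\mc X_a$. Then $\mc F=\rho^*N'\otimes\pi_a^*W$ for some $W$, and \eqref{eq:det} gives $N'^r\otimes\pi^*\Nm W=\pi^*\Lambda$. So $N'^r$ has trivial characters. By the last assertion of Lemma \ref{lem:smooth}, the character of $\mc F$ at each $o_k\in\mc X_a$ is trivial. Hence $\mc F$ comes from $C_a$, and $P_a\to h^{-1}(a)$ is bijective.

The norm $\Pic^d(\mc C/\Hs)\to\Pic^d(X)\times\Hs$ is a submersion, since it is one for each $a$. So the $P_a$ form a smooth family, whose total space is irreducible by Lemma \ref{lem:prym}. Poincar\'e bundles exist \'etale locally on $\Hs$, so $W\mapsto E_W$ is a morphism. It is a bijection onto a smooth complex variety, hence an isomorphism by Zariski's main theorem. The dimensions follow from Lemma \ref{lem:coh}.
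\end{proof}

The Hitchin fibers over $a\in\Hs$ are thus $P_a$ for $\SL_r$ and $\wh P_a$ for $\PGL_r$.

\subsection{The proof of SYZ duality}

\begin{proposition}\label{prop:dual}
For $a\in\Hs$, the gerbes $\wh{\mc B}$ and $\mc B$ are trivial on $\wh P_a$ and $P_a$ respectively. For every $e\in\Z$ there are canonical isomorphisms
\[
P^e_a\simeq\Triv(\wh P_a,\wh{\mc B}^e),\qquad P^e_a/\Gamma\simeq\Triv(P_a,\mc B^e)
\]
of torsors under $P^0_a\simeq\wh P_a^\vee$ and $P^0_a/\Gamma\simeq P_a^\vee$ respectively. They depend smoothly on $a$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the trivializations.} Fix $a$. Let $\mc E$ be the restriction of $(\mathrm{id}\times f)_*\mc W$ to $\Pic^d(C)\times\{c\}$. By Proposition \ref{prop:bnr}, $\PP(\mc E)|_P=\Psi|_P$. For $y\in f^{-1}(c)$, put
\[
F_y=\mc E\otimes\mc W_y^{-1}.
\]
Its fiber at $W$ is $(f_*W)_c\otimes W_y^{-1}$. Let $A\in J_X$. Since $f(y)=c$, the fiber of $F_y$ at $W\otimes f^*A$ is
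\[
\big((f_*W)_c\otimes A_c\big)\otimes\big(W_y\otimes A_c\big)^{-1}=(f_*W)_c\otimes W_y^{-1}.
\]
This identification holds in families, is compatible with tensor products in $A$, and is unaffected by scalar automorphisms of $W$ and $A$. So the free action of $J_X$ on $\Pic^d(C)$ lifts to $F_y$, and $F_y=q^*\wh F_y$ for a vector bundle $\wh F_y$ on $\wh P$. The induced action of $\Gamma$ on $\PP(F_y)|_P=\Psi|_P$ is the one that defines $\wh\Psi$. Thus $\wh F_y$ is a lift of $\wh\Psi|_{\wh P}$.

Since $(f_*W)_c=H^0(W|_{f^*c})$, the bundle $\mc E$ has a filtration with quotients isomorphic to the $\mc W_{y'}$, where $y'$ runs over $f^{-1}(c)$ with multiplicity. Hence $c_1(F_y)=0$. A surjection of tori is injective on integral cohomology, so $c_1(\wh F_y)=0$. Lemma \ref{lem:t} now gives
\[
t_y=t(\wh F_y)\in\Triv(\wh P,\wh{\mc B}).
\]

\textbf{Step 2: the isomorphisms.} For $y,y'\in f^{-1}(c)$ we have $F_y=F_{y'}\otimes\mc W_{y'-y}$. So the lifts $\wh F_y$ and $\wh F_{y'}$ differ by the element of $\wh P^\vee$ whose pullback is $\mc W_{y'-y}=\delta(\mc O(y-y'))$. By Lemmas \ref{lem:t} and \ref{lem:prym},
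\[
t_y=\wh\delta\big(\mc O(y-y')\big)\cdot t_{y'} .
\]
If $W\in P^e$, then $W(-ey)\in P^0$, again because $f(y)=c$. The map
\begin{equation}\label{eq:Theta}
\Theta:P^e\longrightarrow\Triv(\wh P,\wh{\mc B}^e),\qquad\Theta(W)=\wh\delta\big(W(-ey)\big)\cdot t_y^{\,e},
\end{equation}
is therefore defined and independent of $y$. It is equivariant for the isomorphism $\wh\delta$, so it is an isomorphism of torsors.

The pullback $\Triv(\wh P,\wh{\mc B}^e)\to\Triv(P,\mc B^e)$ is equivariant for $\wh P^\vee\to P^\vee$. By Lemma \ref{lem:prym}, it is the quotient by $\wh\delta(\Gamma)$. So $\Theta$ induces the second isomorphism.

\textbf{Step 3: dependence on $a$.} It suffices to treat $\Theta$. Over a small ball $V\subset\Hs$, the family $\{\wh P_a\}$ deformation retracts to one fiber. The $\mu_r$-gerbe of liftings of $\wh\Psi$ is trivial on that fiber by Lemma \ref{lem:t}, so there is an $\SL_r$-lifting $G$ on the whole family over $V$. The smooth structure on the family of trivializations is given by the charts $R\mapsto R\cdot[G]^e$, with $R\in\wh P_a^\vee$.

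Let $S\subset\mc C|_V$ be the reduced preimage of $c$. It is finite and surjective over $V$. Step 1 applies to the family over $S$, so $\wh F_y=G\otimes R_{a,y}$ with $R_{a,y}\in\Pic^0(\wh P_a)$ holomorphic in $(a,y)\in S$. For a holomorphic section $W_a$ of $\{P^e_a\}$, the coordinate of $\Theta(W_a)$ in our chart is
\[
\wh\delta\big(W_a(-ey)\big)\otimes R_{a,y}^e .
\]
This is holomorphic on $S$ and independent of $y$. As a function of $a$ it is thus continuous, and holomorphic off the branch locus of $S\to V$. By Riemann's extension theorem it is holomorphic on $V$. By equivariance, $\Theta$ is a diffeomorphism of families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:smooth} and Proposition \ref{prop:bnr}, one possible choice of $\mc U$ is $\Hs$. Now let $\mc U$ be any choice. The two Hitchin morphisms have the same set $\mc U'\subseteq\mc U$ of regular values, and $\mc U'\supseteq\mc U\cap\Hs\neq\emptyset$. Since $h$ is proper with dense image, it is surjective. Properness also shows that $\mc U'$ is Zariski open, hence connected.

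Let $a\in\mc U\cap\Hs$. Tensoring with a line bundle of norm $\mc O(c)\otimes\Lambda^{-1}$ identifies $P_a$ with $P^1_a$, and $\wh P_a$ with $P^1_a/\Gamma$. Proposition \ref{prop:dual} with $e=1$ then gives \eqref{eq:syz}.

By Ehresmann's theorem, applied with a $\Gamma$-invariant metric, $h$ is a locally trivial bundle of $\Gamma$-manifolds over $\mc U'$. A flat gerbe on the product of a fiber with a ball is pulled back from the fiber. Hence every pair of regular fibers, with its gerbes, is diffeomorphic to a pair over $\mc U\cap\Hs$. So all regular fibers are tori of half dimension and satisfy \eqref{eq:syz}.

It remains to see that a regular fiber $T$ of $h$ is special Lagrangian. The argument is a standard one. Let $v$ be the holomorphic vector field that generates $\phi\mapsto\lambda\phi$. Theorem \ref{thm:quoted} and Cartan's formula give $\Omega=d(\iota_v\Omega)$. Holomorphic $1$-forms on the compact K\"ahler manifold $T$ are closed, so $\Omega|_T=0$. That is, $\omega_2|_T=\omega_3|_T=0$.

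Put $n=\dim\HH$. In the complex structure $I_2$, the K\"ahler form is $\omega_2$, and $(\omega_1-i\omega_3)^n$ is a parallel holomorphic volume form. The first vanishes on $T$ and the second is real on $T$. So $T$ is special Lagrangian. The same holds for $T/\Gamma$, because $\Gamma$ preserves the hyperk\"ahler structure.
\end{proof}

\begin{remark}\label{rem:family}
The same proof applies to $(\mc B^e,\wh{\mc B}^e)$ for every $e$, using a line bundle on $C_a$ of norm $\mc O(ec)\otimes\Lambda^{-1}$. Locally on $\Hs$, such a line bundle can be chosen holomorphically in $a$. In the following two cases it can be chosen over all of $\Hs$, so the identifications are smooth there globally, as is asked in \cite{HT}.
\begin{itemize}
\item If $e\equiv d\pmod r$, take $f^*A$ with $A^r=\mc O(ec)\otimes\Lambda^{-1}$.
\item If some $r_k$ does not divide $r$, then every spectral curve passes through $o_k$ by \eqref{eq:gen}. This gives a section $\sigma$ of $\mc C$ above $p_k$. For any $e$, take $\mc O((e-d)\sigma)\otimes f^*A$ with $A^r=\mc O(ec-(e-d)p_k)\otimes\Lambda^{-1}$.
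\end{itemize}
\end{remark}

\begin{example}
Let $\mc X$ be the projective line with stacky points of orders $2,3,7$, and let $r=6$. Then $d_6=0$, and case (1) of Theorem \ref{thm:main} applies. Here $d_2=\dots=d_5=-1$, so no $H^0(\mc X,K^j)$ with $2\leq j\leq6$ has dimension greater than one. This example lies outside the hypotheses of \cite[Theorem 1.1]{Hu}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem{BD} I. Biswas and A. Dey, \emph{SYZ duality for parabolic Higgs moduli spaces}, Nuclear Phys. B 862 (2012), 327--340.

\bibitem{BMW} I. Biswas, S. Majumder and M. L. Wong, \emph{Parabolic Higgs bundles and $\Gamma$-Higgs bundles}, J. Aust. Math. Soc. 95 (2013), 315--328.

\bibitem{DP} R. Donagi and T. Pantev, \emph{Langlands duality for Hitchin systems}, Invent. Math. 189 (2012), 653--735.

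\bibitem{GO} P. B. Gothen and A. G. Oliveira, \emph{Topological mirror symmetry for parabolic Higgs bundles}, J. Geom. Phys. 137 (2019), 7--34.

\bibitem{GWZ} M. Groechenig, D. Wyss and P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020), 505--596.

\bibitem{HT} T. Hausel and M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003), 197--229.

\bibitem{Hi1} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) 55 (1987), 59--126.

\bibitem{Hi2} N. J. Hitchin, \emph{Lectures on special Lagrangian submanifolds}, AMS/IP Stud. Adv. Math. 23, Amer. Math. Soc., 2001, 151--182.

\bibitem{Hu} Y. Huang, \emph{Mirror symmetry and Hitchin system on Deligne--Mumford curves: Strominger--Yau--Zaslow duality}, Canad. J. Math., published online 2024. Numbering refers to the arXiv preprint \emph{Mirror symmetry and Hitchin system on DM curves: SYZ Duality} (2022).

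\bibitem{Ko} H. Konno, \emph{Construction of the moduli space of stable parabolic Higgs bundles on a Riemann surface}, J. Math. Soc. Japan 45 (1993), 253--276.

\bibitem{Ma} E. Maneval, \emph{Non-archimedean topological mirror symmetry for $\SL_n$ and $\PGL_n$ Higgs bundles}, arXiv:2507.02588.

\bibitem{Sh} S. Shen, \emph{Mirror symmetry for parabolic Higgs bundles via $p$-adic integration}, Adv. Math. 443 (2024), 109616.

\bibitem{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, \emph{Mirror symmetry is $T$-duality}, Nuclear Phys. B 479 (1996), 243--259.

\bibitem{SWW} X. Su, B. Wang and X. Wen, \emph{Topological mirror symmetry of parabolic Hitchin systems}, arXiv:2206.02527.

\bibitem{Yo} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. 33 (1993), 451--504.

\end{thebibliography}

\end{document}
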